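\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof}\ }{\hfill$\Box$\par\medskip}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Mt}{\tilde{M}}
\newcommand{\cD}{{\cal D}}

\title{On the Sims classification of second order differential equations with complex coefficients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown, McCormack, Evans and Plum extended the Weyl--Sims classification to the equation $-(py')'+qy=\lambda wy$ with complex $p$ and $q$, and related the resulting $m$-function to the spectra of quasi-m-accretive operators. We give a short proof of these results, with no additional hypotheses. The classification follows from one integration by parts and one identity between four complex numbers. The operators and the $m$-function are then obtained from Green's operator at a single value of $\lambda$, and the spectral results from one rank-one formula for the resolvent.
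\end{abstract}

\section{Introduction}

Weyl's limit-point, limit-circle alternative \cite{Weyl} was carried over to complex potentials by Sims \cite{Sims}, who studied $-y''+qy=\lambda y$ with ${\rm Im}\,q\le0$ and found three cases in place of two. In \cite{BMEP} Brown, McCormack, Evans and Plum established the same trichotomy for
\begin{equation}
-(py')'+qy=\lambda wy\quad\mbox{on }[a,b), \label{eq}
\end{equation}
where $p$ and $q$ are both complex and $\lambda$ lies in a suitable half-plane. They went on to construct an $m$-function and a family of operators, and to match the poles of the former with the eigenvalues of the latter.

The Weyl discs in \cite{BMEP} are images of a half-plane under a M\"obius map, whose critical point has to be located before the centre and radius are calculated. The most direct alternative known to us is that of Brown, Evans and Plum \cite{BEP} for Hamiltonian systems (see also the account in \cite{And}), which descends from \cite[Chapter 9]{CL}. There the discs are defined by the sign of a Hermitian form; one writes out its matrix, completes the square, and then analyses the remainder to find the radius. Derezi\'nski and Georgescu \cite{DG} treat the case $p=w=1$, with Green's operators as their main tool. For real coefficients there are also an elementary geometric proof by Das \cite{Das}, and an existence proof by Ramm \cite{Ramm} which starts from a self-adjoint extension.

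This paper has two aims. The first is a short proof of the classification theorem \cite[Theorem 2.1]{BMEP}, which is Theorem \ref{main} below. We keep the description of the discs by a sign condition, but condense the whole of their geometry into the scalar identity (\ref{four}). No M\"obius map, matrix or determinant appears, and the radius is read off rather than calculated.

The second aim, where the saving is greater, is to recover the spectral results of \cite{BMEP}, namely Lemma 3.1 and Theorems 3.5, 4.1, 4.4, 4.5, 4.7 and 4.13 in the numbering of the arXiv version. In \cite{BMEP} an analytic $m$-function is first extracted from regular problems. Titchmarsh's lemma on the limit of a Wronskian is then adapted to compare two values of $\lambda$, and the spectrum is located with the help of the decomposition principle and an argument of Glazman. We reverse the order: one point of one limiting disc determines the operator, and the operator determines $m$. None of the steps just listed is then needed. We use only Gronwall's inequality, the basic theory of regular initial value problems, elementary properties of resolvents, and Hadamard's factorisation theorem.

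Several devices are taken from \cite{BMEP}, though none of its results is assumed: estimating Green's operator on truncated functions, formula (\ref{Psi}), and comparison with a problem on $[c,b)$. Two further points are settled on the way. The proof of Theorem 3.5 of \cite{BMEP}, on which its Theorem 4.7 rests, takes for granted that a certain denominator does not vanish identically; Lemma \ref{reflect} supplies this step. Also, the equality between the order of a pole and the algebraic multiplicity, which is left open there in Case I, is obtained in all three cases at once.

\section{The limit-point, limit-circle classification}

Let $-\infty<a<b\le\infty$ and
\[
M[y]=\frac1w\,[-(py')'+qy],
\]
where $p,q$ are complex-valued, $w>0$ and $p\ne0$ a.e., and $w,1/p,q\in L^1_{loc}[a,b)$. We apply $M$ only to functions with $y,py'\in AC_{loc}[a,b)$, and call $y(x),(py')(x)$ the {\it data} of $y$ at $x$. Let $H=L^2(a,b;w\,dx)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$; a subscript $X$ restricts the integration to $(a,X)$. The Wronskian $[u,v]=p(uv'-vu')$ satisfies $[u,v]'=w(vMu-uMv)$.

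Fix $\alpha\in\C$, and let $S(\alpha)$ be the set of pairs $(\eta,K)\in\R\times\C$ such that
\begin{equation}
\re[e^{i\eta}p]\ge0,\qquad \re[e^{i\eta}(q-Kw)]\ge0\quad\mbox{a.e.}, \label{adm}
\end{equation}
\begin{equation}
\re[e^{i\eta}\cos\alpha\;\overline{\sin\alpha}]\le0. \label{alpha}
\end{equation}
To each pair belongs the half-plane
\[
\Lambda_{\eta,K}=\{\lambda:\delta(\lambda)>0\},\qquad \delta(\lambda):=\re[e^{i\eta}(K-\lambda)],
\]
and $Q(\alpha)$ denotes the complement of the union of these half-planes. If $Q$ is the smallest closed convex set containing $q(x)/w(x)+rp(x)$ for all $r>0$ and almost all $x$, then (\ref{adm}) says that $\Lambda_{\eta,K}$ does not meet $Q$. Thus every pair allowed in \cite{BMEP} is allowed here. From now on $(\eta,K)\in S(\alpha)$ is fixed and $\Lambda=\Lambda_{\eta,K}$.

Define the {\it flux} and the {\it energy} of $u$ by
\[
F_X(u)=\re[e^{i\eta}pu'\overline u](X),\qquad
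E_X(u)=\int_a^X\re[e^{i\eta}\{p|u'|^2+(q-Kw)|u|^2\}]\,dx .
\]
By (\ref{adm}) the integrand is non-negative, so $E(u):=E_b(u)$ exists in $[0,\infty]$. We say that $u$ has {\it finite energy} if
\begin{equation}
E(u)+\|u\|^2<\infty. \label{fin}
\end{equation}
Such functions form a linear subspace of $H$, normed by the square root of this quantity. If $(M-\lambda)u=f$, integration of $(pu'\overline u)'$ gives our first identity,
\begin{equation}
F_X(u)=F_a(u)+E_X(u)+\delta(\lambda)\|u\|_X^2-\re[e^{i\eta}(f,u)_X]. \label{flux}
\end{equation}
Hence, for $\lambda\in\Lambda$, {\it the flux of a non-trivial solution of (\ref{eq}) increases strictly with $X$, and is bounded if and only if the solution has finite energy.} We write $F_b$ for the limit of $F_X$ as $X\to b$.

Let $\phi,\theta$ be the solutions of (\ref{eq}) with data $(\sin\alpha,-\cos\alpha)$ and $(\cos\alpha,\sin\alpha)$ respectively at $a$. In view of (\ref{alpha}),
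\begin{equation}
[\phi,\theta]=1,\qquad F_a(\phi)\ge0, \label{init}
\end{equation}
and these are the only properties of the data that we shall use. For $\lambda\in\Lambda$ and $a<X<b$ it follows that $F_X(\phi)>0$. The Weyl disc and circle are
\[
D_X(\lambda)=\{l:F_X(\theta+l\phi)\le0\},\qquad C_X(\lambda)=\{l:F_X(\theta+l\phi)=0\}.
\]
They are the sets considered in \cite{BMEP}, because $F_X(y)\le0$ means that either $y(X)=0$ or $(py'+zy)(X)=0$ with $\re[e^{i\eta}z]\ge0$, and equality corresponds to $y(X)=0$ or $\re[e^{i\eta}z]=0$.

Our second identity holds for any four complex numbers:
\begin{equation}
|t\overline\sigma+s\overline\tau|^2-|t\sigma-s\tau|^2=4\,\re[t\overline s]\,\re[\tau\overline\sigma]. \label{four}
\end{equation}
Indeed, the squared terms cancel, and the cross terms add up to $2\re[t\overline s(\tau\overline\sigma+\overline\tau\sigma)]$. The classification is a consequence of (\ref{flux}) and (\ref{four}). Uniqueness of a solution is always meant up to a constant factor.

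\begin{theorem}\label{main}
Let $\lambda\in\Lambda$. The sets $D_X(\lambda)$ are nested closed discs of radius $1/(2F_X(\phi))$. As $X\to b$ their boundaries $C_X(\lambda)$ converge to a point or to a circle $C_b(\lambda)$. For each $m\in D_b(\lambda):=\bigcap_XD_X(\lambda)$ the solution $\theta+m\phi$ has finite energy. Exactly one of the following holds:
\begin{itemize}
\item Case I: the limit is a point, there is a unique solution of finite energy, and it is the only solution in $H$;
\item Case II: the limit is a point, there is a unique solution of finite energy, and all solutions are in $H$;
\item Case III: the limit is a circle, and all solutions have finite energy and so are in $H$.
\end{itemize}
\end{theorem}

\begin{pf}
In (\ref{four}) take $(s,t)=(y,e^{i\eta}py')$ with $y=\theta+l\phi$, and $(\sigma,\tau)=(\phi,e^{i\eta}p\phi')$, all evaluated at $X$. Then $|t\sigma-s\tau|=|[\phi,y]|=1$, while $t\overline\sigma+s\overline\tau$ is an affine function of $l$ with slope $2F_X(\phi)>0$. Writing this function as $(l-c_X)/\rho_X$, with $\rho_X=1/(2F_X(\phi))$, we have
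\begin{equation}
|l-c_X|^2-\rho_X^2=2\rho_X\,F_X(\theta+l\phi). \label{disc}
\end{equation}
So $D_X(\lambda)$ is the disc with centre $c_X$ and radius $\rho_X$, and $C_X(\lambda)$ is its boundary.

Since the flux increases, the discs are nested, that is, $|c_X-c_Y|\le\rho_X-\rho_Y$ for $X<Y$. Hence the centres and radii converge, and $D_b(\lambda)$ is a disc of radius $\rho_b=1/(2F_b(\phi))\ge0$. If $m\in D_b(\lambda)$, the flux of $\theta+m\phi$ is bounded above by $0$, so this solution has finite energy. The independent solution $\phi$ has finite energy precisely when $\rho_b>0$, and this is Case III. If $\rho_b=0$, the solutions of finite energy are therefore just the multiples of $\theta+m\phi$, and Case I or Case II holds according as $\phi\notin H$ or $\phi\in H$.
\end{pf}

\begin{rem}\label{sign}\rm
A point $m$ belongs to $D_b(\lambda)$ if and only if $F_b(\theta+m\phi)\le0$. In Case III, letting $X\to b$ in (\ref{disc}) shows that $m\in C_b(\lambda)$ if and only if $F_b(\theta+m\phi)=0$.
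\end{rem}

That the case does not depend on $\lambda$ is shown by a classical argument; compare \cite[Section 9.11]{Atk}.

\begin{lemma}\label{indep}
If all solutions of (\ref{eq}) are in $H$ for one $\lambda'\in\C$, the same is true for every $\lambda\in\C$. The corresponding statement holds for finite energy.
\end{lemma}

\begin{pf}
Take $\theta,\phi$ at $\lambda'$, let $y$ be a solution at $\lambda$, and put $A=[\phi,y]$, $B=[y,\theta]$. Then $y=A\theta+B\phi$ and $y'=A\theta'+B\phi'$, and
\[
|A'|+|B'|=|\lambda-\lambda'|(|\theta|+|\phi|)|y|w\le|\lambda-\lambda'|(|\theta|+|\phi|)^2w\,(|A|+|B|).
\]
If $\theta,\phi\in H$, Gronwall's inequality shows that $A$ and $B$ are bounded. Thus $|y|\le C(|\theta|+|\phi|)$ and $|y'|\le C(|\theta'|+|\phi'|)$, which gives both assertions.
\end{pf}

In particular Case I, which says that not all solutions are in $H$, does not depend on $(\eta,K)$ or $\alpha$ either.

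\section{Realisations of $M$ and properties of $m$}

Fix $\mu\in\Lambda$ and any $m_0\in D_b(\mu)$, and write $\phi_0=\phi(\cdot,\mu)$, $\theta_0=\theta(\cdot,\mu)$ and $\psi=\theta_0+m_0\phi_0$. Since $\psi\in H$, Green's operator
\begin{equation}
Rf(x)=-\psi(x)\int_a^x\phi_0fw\,dy-\phi_0(x)\int_x^b\psi fw\,dy \label{green}
\end{equation}
is defined for all $f\in H$. The same formula with $p\psi'$ and $p\phi_0'$ outside the integrals gives $p(Rf)'$. From $[\phi_0,\psi]=1$ we obtain $(M-\mu)Rf=f$ and
\begin{equation}
[\phi_0,Rf](x)=-\int_a^x\phi_0fw\,dy,\qquad [Rf,\psi](x)=-\int_x^b\psi fw\,dy. \label{wr}
\end{equation}

\begin{lemma}\label{est}
If $f\in H$ and $u=Rf$, then $u$ has finite energy and
\begin{equation}
E(u)+\delta(\mu)\|u\|^2\le\re[e^{i\eta}(f,u)]. \label{acc}
\end{equation}
Moreover $F_b(\psi+Rf)\le0$, with equality if $F_b(\psi)=0$.
\end{lemma}

\begin{pf}
Suppose first that $f$ vanishes near $b$. Then $u$ is a multiple of $\psi$ near $b$, and its data at $a$ are a multiple of those of $\phi_0$. Hence $u\in H$ and $F_b(u)\le0\le F_a(u)$, so that (\ref{flux}) gives (\ref{acc}). In particular $\|u\|\le\|f\|/\delta(\mu)$.

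For general $f$, put $f_X=\chi_{(a,X)}f$. As $X\to b$, the functions $Rf_X$ and $p(Rf_X)'$ converge pointwise to $u$ and $pu'$. Fatou's lemma shows first that $R$ is bounded on $H$, whence $Rf_X\to u$ in $H$, and then that (\ref{acc}) holds.

By (\ref{acc}), $R$ is bounded from $H$ into the space normed by (\ref{fin}). The data of $Rf$ at $a$ are also continuous in $f$. So (\ref{flux}) shows that $F_b(\psi+Rf)$ exists and is continuous in $f\in H$. When $f$ vanishes near $b$, it is a non-negative multiple of $F_b(\psi)\le0$. Such $f$ are dense, and the last assertion follows.
\end{pf}

Put
\[
\Gamma u=[\phi_0,u](a)=u(a)\cos\alpha+(pu')(a)\sin\alpha,\qquad
\cD=\{u:u,Mu\in H,\ [u,\psi](b)=0\},
\]
and let $\Mt$ be the restriction of $M$ to $D(\Mt)=\{u\in\cD:\Gamma u=0\}$. These are the operators of \cite[Section 4]{BMEP}. We write $R_\lambda=(\Mt-\lambda)^{-1}$ on the resolvent set $\rho(\Mt)$, and $J$ for complex conjugation.

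\begin{theorem}\label{op}
The operator $\Mt$ is densely defined, $\Mt^*=J\Mt J$, and $R_\mu=R$. It is quasi-m-accretive: $\Lambda\subseteq\rho(\Mt)$, and for $\lambda\in\Lambda$, $f\in H$ and $u=R_\lambda f$,
\begin{equation}
E(u)+\delta(\lambda)\|u\|^2\le\re[e^{i\eta}(f,u)],\qquad \|R_\lambda\|\le1/\delta(\lambda). \label{res}
\end{equation}
Let $D_1=\{u:u,Mu\in H,\ \Gamma u=0\}$. In Case I the condition at $b$ in $\cD$ is redundant, $D(\Mt)=D_1$, and $\sigma(\Mt)\subseteq Q(\alpha)$. In Cases II and III, $D_1=D(\Mt)\dotplus\C\phi_0$ and the resolvent is Hilbert--Schmidt.
\end{theorem}

\begin{pf}
By (\ref{wr}) and Lemma \ref{est}, $R$ maps $H$ into $D(\Mt)$. If $u,Mu\in H$, then $u-R(M-\mu)u$ is a combination of $\psi$ and $\phi_0$. Its coefficients are found by taking Wronskians at $a$ and $b$:
\begin{equation}
u=R(M-\mu)u+(\Gamma u)\,\psi+[u,\psi](b)\,\phi_0. \label{dec}
\end{equation}
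Hence $R=(\Mt-\mu)^{-1}$. The kernel of $R$ is symmetric, so $R^*=JRJ$; this follows from Fubini's theorem for functions vanishing near $b$, and extends by continuity. Thus $R^*$ is injective, $R$ has dense range, and $\Mt^*=J\Mt J$.

Inequality (\ref{acc}) now says that $\re[e^{i\eta}((\Mt-K)u,u)]\ge E(u)$ on $D(\Mt)$, which gives (\ref{res}) for every $\lambda\in\Lambda\cap\rho(\Mt)$. The norm of a resolvent tends to infinity at the boundary of the resolvent set. So $\Lambda\cap\rho(\Mt)$ is both open and closed in $\Lambda$, and as it contains $\mu$ it is all of $\Lambda$.

In Case I, $\phi_0\notin H$, and (\ref{dec}) forces $[u,\psi](b)=0$. Then $\Mt$ is the same operator for every pair in $S(\alpha)$, so $\sigma(\Mt)\subseteq Q(\alpha)$. In Cases II and III, $\phi_0\in H$. The direct sum is then (\ref{dec}), and the kernel of $R$ is square-integrable.
\end{pf}

For $\lambda\in\rho(\Mt)$ set
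\begin{equation}
\Psi(\lambda)=\psi+(\lambda-\mu)R_\lambda\psi. \label{Psi}
\end{equation}
This function lies in $\cD$ and satisfies $(M-\lambda)\Psi=0$ and $\Gamma\Psi=1$. It is therefore of the form
\[
\Psi(\lambda)=\theta(\cdot,\lambda)+m(\lambda)\phi(\cdot,\lambda),
\]
and we take this as the definition of $m$.

\begin{theorem}\label{mfun}
The function $m$ is analytic on $\rho(\Mt)$, and
\begin{equation}
m(\lambda)=m_0-(\lambda-\mu)\int_a^b\Psi(\lambda)\psi w\,dx. \label{mform}
\end{equation}
The resolvent $R_\lambda$ is given by (\ref{green}) with $\phi(\cdot,\lambda),\Psi(\lambda)$ in place of $\phi_0,\psi$. For every $\lambda\in\Lambda$ we have $m(\lambda)\in D_b(\lambda)$, so that $m(\lambda)$ is the limit point in Cases I and II. In Case III, if $m_0\in C_b(\mu)$, then $m(\lambda)\in C_b(\lambda)$ for every $\lambda\in\Lambda$.
\end{theorem}

\begin{pf}
By (\ref{dec}), $\Psi=\psi+(\lambda-\mu)R\Psi$. Comparing data at $a$ gives (\ref{mform}), and $m$ is analytic because $\Psi$ is an analytic $H$-valued function. The same equation, with Lemma \ref{est} and Remark \ref{sign}, gives the statements about $D_b(\lambda)$ and $C_b(\lambda)$.

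If $f$ vanishes near $b$, the proposed formula for $R_\lambda f$ defines an element $u$ of $D(\Mt)$ with $(M-\lambda)u=f$, so $u=R_\lambda f$. For general $f$, apply this to $f_X$ and let $X\to b$.
\end{pf}

In Case I, $\Psi(\lambda)$ is the unique solution in $H$ with $\Gamma\Psi=1$. The limit points belonging to different half-planes thus form a single analytic function on $\C\setminus Q(\alpha)$.

\section{The spectrum and the poles of $m$}

Let $Q_c$ be the set $Q$ formed on $[c,b)$, and let $Q_b=\bigcap_{c<b}Q_c$. Put
\[
\Omega=\C\setminus Q_b\quad\mbox{in Case I},\qquad \Omega=\C\quad\mbox{in Cases II and III}.
\]
The set $Q_b(\alpha)$ of \cite{BMEP} contains $Q_b$, so statements about $\Omega$ include those made there about $\C\setminus Q_b(\alpha)$. As in \cite{BMEP}, the essential spectrum $\sigma_e(\Mt)$ consists of those $\lambda$ for which $\Mt-\lambda$ is not a Fredholm operator of index zero.

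We first exclude a half-plane of eigenvalues. Inequality (\ref{hb}) below is of the kind familiar from the Hermite--Biehler theory \cite[Chapter VII]{Levin}.

\begin{lemma}\label{reflect}
Suppose that Case I holds, and that $(\eta',K')$ satisfies (\ref{adm}) on some interval $[c,b)$. Then $\phi(\cdot,\lambda)\notin H$ for some $\lambda\in U:=\Lambda_{\eta',K'}$.
\end{lemma}

\begin{pf}
Suppose that $\phi(\cdot,\lambda)\in H$ for all $\lambda\in U$. Apply Theorem \ref{main} on $[c,b)$ with $\alpha=0$. It shows that $\phi(\cdot,\lambda)$ is a non-zero multiple of the limit-point solution, whose flux (formed with $\eta'$) is negative throughout $[c,b)$. Hence, for each fixed $x\ge c$, the entire function $\phi(x,\cdot)$ has no zeros in $U$.

This function has order at most $1/2$. Indeed, with $k=1+|\lambda|^{1/2}$, the quantity $N=k|\phi|+|p\phi'|$ satisfies $N'\le k(1/|p|+|q|+w)N$, and Gronwall's inequality applies. By Hadamard's theorem, a non-zero entire function of order less than $1$ has the form $C\lambda^n\prod_j(1-\lambda/\lambda_j)$. If $\lambda^*$ is the mirror image of $\lambda\in U$ in the line $\partial U$, every zero is at least as close to $\lambda^*$ as to $\lambda$. Consequently
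\begin{equation}
|\phi(x,\lambda^*)|\le|\phi(x,\lambda)|\qquad(x\ge c,\ \lambda\in U). \label{hb}
\end{equation}
So $\phi(\cdot,\lambda)\in H$ for every $\lambda\notin\partial U$, and hence for some $\lambda\in\Lambda$. This contradicts Case I.
\end{pf}

We shall use the following standard fact \cite[Sections III.6.4--6.5]{Kato}. Suppose that the resolvent of a closed operator $T$ has a pole of order $s$ at $\lambda_1$, with residue of finite rank. Then $T-\lambda_1$ is the direct sum of an invertible operator and a nilpotent operator of index $s$ on a finite-dimensional space. In particular $\lambda_1\notin\sigma_e(T)$, and the largest Jordan block at $\lambda_1$ has size $s$.

\begin{theorem}\label{spec}
In $\Omega$ the spectrum of $\Mt$ consists of isolated eigenvalues of finite algebraic multiplicity, and $\sigma_e(\Mt)\cap\Omega=\emptyset$. The function $m$ is meromorphic in $\Omega$. A point of $\Omega$ is a pole of $m$ of order $s$ if and only if it is an eigenvalue of $\Mt$ of algebraic multiplicity $s$.
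\end{theorem}

\begin{pf}
Let $\lambda_0\in\Omega$. We choose an operator $T$, constructed as in Section 3 but on an interval $[c,b)$ and with the same condition at $b$ as $\Mt$, whose resolvent set contains a connected open neighbourhood $U$ of $\lambda_0$.
\begin{itemize}
\item In Case I, take $c$ with $\lambda_0\notin Q_c$, and an open half-plane $U$ which contains $\lambda_0$ and does not meet $Q_c$. Let $T$ be the realisation on $[c,b)$ with $\alpha=0$. By Theorem \ref{op}, $U\subseteq\rho(T)$ and neither operator has a condition at $b$.
\item In Cases II and III, use the data of $\phi_0,\theta_0$ at $c$ as initial data, and keep $\mu$ and $\psi$. This is allowed, since (\ref{init}) holds at $c$. The kernel of $(T-\mu)^{-1}$ is that of $R$ restricted to $(c,b)^2$, so its Hilbert--Schmidt norm tends to $0$ as $c\to b$. For $c$ near $b$, therefore, $\rho(T)$ contains a disc $U$ with centre $\mu$ which includes $\lambda_0$.
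\end{itemize}

For $\lambda\in U$, let $\chi(\lambda)$ be the solution (\ref{Psi}) belonging to $T$, and for $f\in H$ let $S_\lambda f=(T-\lambda)^{-1}(f|_{(c,b)})$. Continue these functions to $[a,c]$ as solutions of $(M-\lambda)\chi=0$ and $(M-\lambda)u=f$. By Theorem \ref{mfun} applied to $T$, the data of $\chi$ at $c$ are analytic in $\lambda$, and those of $S_\lambda f$ are fixed multiples of $\int_c^b\chi fw\,dx$. The initial value problem on $[a,c]$ is regular. Hence $\chi(\lambda)\in H$, its data at $a$, the bounded operator $S_\lambda$ and the bounded functional $\Gamma S_\lambda$ are all analytic in $U$.

The solutions in $\cD$ of $(M-\lambda)u=f$ are exactly
\begin{equation}
u=S_\lambda f+t\chi(\lambda),\qquad t\in\C. \label{gen}
\end{equation}
For, given such a $u$, we can choose $t$ so that $u-S_\lambda f-t\chi$ satisfies the condition of $T$ at $c$, and then it vanishes because $T-\lambda$ is injective.

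Put $\Delta(\lambda)=\Gamma\chi(\lambda)$. If $\Delta(\lambda)=0$, then $\chi(\lambda)$ is an eigenfunction of $\Mt$ and a multiple of $\phi(\cdot,\lambda)$. Otherwise exactly one of the functions (\ref{gen}) satisfies $\Gamma u=0$, so that $\lambda\in\rho(\Mt)$ and
\begin{equation}
R_\lambda f=S_\lambda f-\frac{\Gamma S_\lambda f}{\Delta(\lambda)}\,\chi(\lambda),\qquad
m(\lambda)=\frac{[\chi(\lambda),\theta(\cdot,\lambda)](a)}{\Delta(\lambda)}. \label{krein}
\end{equation}
The function $\Delta$ is not identically zero. In Case I this is Lemma \ref{reflect}, and in Cases II and III it holds because $\mu\in U\cap\rho(\Mt)$. The spectrum of $\Mt$ in $U$ is thus the discrete set of zeros of $\Delta$.

Let $\lambda_1$ be a zero of order $s$. The numerator and denominator of $m$ in (\ref{krein}) are the coordinates of $\chi\ne0$ in the basis $\phi,\theta$. They cannot both vanish, so $m$ has a pole of order $s$. Next, (\ref{gen}) with $u=\psi$ and $f=(M-\lambda_1)\psi$ gives $\Gamma S_{\lambda_1}f=\Gamma\psi=1$. So $R_\lambda$ also has a pole of order exactly $s$. Its residue has finite rank, the range being contained in the span of the first $s$ Taylor coefficients of $\chi$. Every eigenfunction is a multiple of $\phi(\cdot,\lambda_1)$, so there is only one Jordan block, and the algebraic multiplicity is $s$.
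\end{pf}

\section{Examples}

\subsection{The three cases}

Let $[a,b)=[0,\infty)$, $p=1$, $q=0$, $\alpha=0$ and $K=0$. At $\lambda=0$ the solutions are spanned by $1$ and $x$, so Lemma \ref{indep} determines the case at once. If $w=1$ we have Case I. If $w=e^{-x}$, both solutions are in $H$, and $E(u)=\cos\eta\int_0^\infty|u'|^2dx$. We then have Case II for $\eta=0$ and Case III for $\eta=\pi/2$. Thus all three cases occur. The example also shows that the distinction between Cases II and III can depend on the half-plane, a dependence studied by Qi, Zheng and Sun \cite{QZS}.

\subsection{A component of $\Omega$ inside $Q$}

Let $[a,b)=[0,\infty)$, $w=1$ and $\alpha=0$. Take $p=-i$, $q=0$ on $[0,1)$, and $p=1$, $q=-x$ on $[1,\infty)$. Case I holds, since the non-trivial real solutions of $y''+xy=0$ oscillate with amplitude of order $x^{-1/4}$. Here $Q$ is the closed lower half-plane, while $Q_b=\R$. The open lower half-plane is therefore a component of $\Omega$ which meets none of the half-planes $\Lambda_{\eta,K}$. On such a component, analytic continuation from $\Lambda$ cannot show that $\Delta\not\equiv0$, and this is why Lemma \ref{reflect} is needed.

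\end{document}
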